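\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-main}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Colouring projective quadrangulations]{A short proof of the
  chromatic bound for projective quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A non-bipartite quadrangulation of the real projective space $P^n$
  cannot be coloured with $n+1$ colours. This theorem of Kaiser and
  Stehl\'ik [J. Combin. Theory Ser. B 113 (2015), 1--17] extends a
  result of Youngs on the projective plane. We give a short proof, in
  which the edge set of the graph is viewed as a cocycle and the
  vertices are ordered by colour. It uses neither the box complex, nor
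  the Borsuk--Ulam theorem, nor Fan's lemma. The one result that we
  quote is that the $n$-sphere has no cohomology in dimensions
  $1,\dots,n-1$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A quadrangulation of a surface is an embedded graph whose faces all
have four sides. Youngs~\cite{You96} discovered that no quadrangulation
of the real projective plane $P^2$ is $3$-chromatic, and suggested
looking for a similar phenomenon in the real projective space $P^n$.
Kaiser and Stehl\'ik~\cite{KS15} found one, using the following
definition (the terminology is explained in
Section~\ref{sec:preliminaries}).

Consider a generalised simplicial complex $K$, and a graph $G$ made up
of all the vertices and some of the edges of $K$. We call $G$ a
\emph{quadrangulation} of $K$ if the vertices of each maximal simplex
$\tau$ can be split into two non-empty \emph{sides}, in such a way that
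an edge of $\tau$ belongs to $G$ exactly when its ends lie on different
sides. When $K$ triangulates a space $X$, we also call $G$ a
quadrangulation of $X$.

The purpose of this paper is to give a simpler proof of their main
result.

\begin{theorem}[Kaiser and Stehl\'ik~\cite{KS15}]
\label{thm:main}
  Let $n\geq 1$. Every non-bipartite quadrangulation of $P^n$ has
  chromatic number at least $n+2$.
\end{theorem}

The original proof converts the quadrangulation into an
antisymmetrically $2$-coloured triangulation of the sphere $S^n$, maps
this triangulation equivariantly to the box complex of the graph, and
applies a version of Lov\'asz's bound~\cite{Lov78}, which in turn rests
on the Borsuk--Ulam theorem. M\"uller and Stehl\'ik~\cite{MS19} gave a
second argument in their work on generalised Mycielski graphs. They
also start from the $2$-coloured sphere, but finish with Fan's
lemma~\cite{Fan52}. They use it in the form due to Prescott and
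Su~\cite{PS05}, so their argument, as written, covers the
triangulations that are aligned with a flag of hemispheres.

Our proof applies to all triangulations, and the graph and its
colouring never leave $K$. Given an $(n+1)$-colouring, we order the
vertices by colour, and add to the edge set of $G$, modulo $2$, all
edges of $K$ between an even and an odd colour. The result is a
cohomologically non-trivial $1$-cocycle, so its $n$-th cup power is
non-zero on some simplex. By the very definition of the cup product,
that simplex carries all $n+1$ colours on one side, which is
impossible. The non-vanishing of the cup power is a textbook fact, but
we prove it too, in a few lines, so that the argument can be seen in
its entirety.

Several ingredients come from earlier work. Switching by the parity of
the colour is the counterpart of a change of signs made by M\"uller and
Stehl\'ik~\cite[Corollary~3.1]{MS19}, whose proof is the closest to
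ours. Lemma~\ref{lem:path} takes the place of Fan's lemma; for the
connection between that lemma and cup powers, see
\v Zivaljevi\'c~\cite{Ziv10}. Cup products were used by Kaiser et
al.~\cite{KLNNO25} to exclude $3$-colourings of a different, cubical,
kind of quadrangulation (see also Enami and Matsushita~\cite{EM26}).
What we add is the observation that, once the vertices are ordered by
colour, the formula for the cup product on $K$ does the work of both
the box complex and Fan's lemma.

Section~\ref{sec:preliminaries} fixes the notation for cochains.
Section~\ref{sec:cocycles} contains two short lemmas, from which
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:lower}. In
Section~\ref{sec:conclusion} we note what the argument gives for spaces
other than $P^n$.

\section{Topological preliminaries}
\label{sec:preliminaries}

Everything in this section is standard and can be found in
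Hatcher~\cite{Hat02}.

A \emph{generalised simplicial complex} is a finite regular cell
complex whose cells are simplices, glued along faces. Thus a
$k$-simplex has $k+1$ distinct vertices, and every non-empty set of
them spans exactly one of its faces, but two different simplices may
have the same vertices. Within a given simplex, we name the faces by
their vertices. The complex \emph{triangulates} any space homeomorphic
to the union of its simplices.

We allow a quadrangulation $G$ to have parallel edges. The definition
in~\cite{KS15} asks that each maximal simplex induce a complete
bipartite subgraph of $G$ with at least one edge. If this is read as a
condition on the subgraph induced by the \emph{vertices} of the
simplex, add to $G$ all edges of $K$ parallel to its edges. This yields
a quadrangulation in our sense with the same chromatic number, so both
readings are covered.

A \emph{$k$-cochain} of a complex is a function from its $k$-simplices
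to $\ZZ_2$. For a $k$-cochain $a$, the value of $\delta a$ on a
$(k+1)$-simplex is the sum of the values of $a$ on its $k$-dimensional
faces. A cochain $a$ is a \emph{cocycle} if $\delta a=0$, and a
\emph{coboundary} if $a=\delta b$ for some $b$. Every coboundary is a
cocycle. We need the following partial converse, which says that
$H^k(S^n,\ZZ_2)=0$ (see~\cite[Sections~2.1 and~3.1]{Hat02}).

\begin{theorem}
\label{thm:sphere}
  If $0<k<n$, then every $k$-cocycle of a triangulation of $S^n$ is a
  coboundary.
\end{theorem}

Suppose that the vertices of each simplex are linearly ordered,
consistently with passing to faces, and write simplices with their
vertices in increasing order. The \emph{cup product} of a $k$-cochain
$a$ and a $1$-cochain $w$ is the $(k+1)$-cochain
\[
  (aw)(v_0\dots v_{k+1})=a(v_0\dots v_k)\,w(v_kv_{k+1}).
\]
Repeated multiplication by $w$ defines $aw^j$ and $w^j$. In particular,
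\begin{equation}
\label{eq:power}
  w^j(v_0\dots v_j)=w(v_0v_1)\,w(v_1v_2)\cdots w(v_{j-1}v_j).
\end{equation}
If $w$ is a cocycle, then
\begin{equation}
\label{eq:leibniz}
  \delta(aw^j)=(\delta a)w^j.
\end{equation}
It is enough to check this for $j=1$. On a simplex $v_0\dots v_{k+2}$,
the left-hand side then equals
\begin{multline*}
  \sum_{i=0}^{k}a(v_0\dots\widehat{v_i}\dots v_{k+1})\,w(v_{k+1}v_{k+2})\\
  +a(v_0\dots v_k)\bigl(w(v_kv_{k+2})+w(v_kv_{k+1})\bigr),
\end{multline*}
where the hat marks an omitted vertex. The last bracket is
$w(v_{k+1}v_{k+2})$ because $\delta w=0$, so this is the right-hand
side.

\section{Quadrangulations and cocycles}
\label{sec:cocycles}

For a quadrangulation $G$ of $K$, let $g$ be the $1$-cochain of $K$
that equals $1$ on the edges of $G$ and $0$ on all other edges. The
first lemma is the parity observation behind~\cite[Lemma~3.1]{KS15}.

\begin{lemma}
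\label{lem:cocycle}
  The cochain $g$ is a cocycle. If $G$ is not bipartite, then $g$ is
  not a coboundary.
\end{lemma}

\begin{proof}
  Each triangle of $K$ lies in a maximal simplex, and either none or
  two of its edges cross between the sides of that simplex. Hence
  $\delta g=0$. If $g=\delta s$, then $s$ is a proper $2$-colouring of
  $G$.
\end{proof}

The second lemma involves no graph. It is immediate
from~\eqref{eq:power} and the well-known isomorphism
$H^*(P^n,\ZZ_2)\cong\ZZ_2[x]/(x^{n+1})$. The direct proof below is the
usual argument with the transfer sequence of a double cover, written
out for cochains.

\begin{lemma}
\label{lem:path}
  Let $K$ be a triangulation of $P^n$ with a linear order on its
  vertices, and let $w$ be a $1$-cocycle of $K$ that is not a
  coboundary. Then $K$ has an $n$-simplex with vertices
  $v_0<\dots<v_n$ in which $w(v_{i-1}v_i)=1$ for $i=1,\dots,n$.
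\end{lemma}

\begin{proof}
  By~\eqref{eq:power}, it suffices to show that $w^n\neq 0$. We prove
  by induction that $w^k$ is not a coboundary in $K$ for
  $k=1,\dots,n$. The case $k=1$ is the hypothesis, so let $n\geq 2$.

  Lift $K$ along the double cover $S^n\to P^n$ to a triangulation $T$
  of $S^n$, each simplex keeping the order of its vertices. For a
  cochain $a$ of $T$, let $\bar a$ be its composition with the
  antipodal map. We identify the cochains of $K$ with the cochains of
  $T$ satisfying $\bar a=a$. Both this identification and the bar
  respect $\delta$ and products.

  By Theorem~\ref{thm:sphere}, $w=\delta s$ for some $0$-cochain $s$ of
  $T$. Since $\delta(s+\bar s)=w+w=0$ and $T$ is connected, $s+\bar s$
  is constant. It is not $0$, as $w$ is not a coboundary in $K$. Thus
  $s+\bar s=1$.

  Now suppose that $1\leq k<n$ and $w^{k+1}=\delta b$ with $\bar b=b$.
  By~\eqref{eq:leibniz}, we also have $w^{k+1}=\delta(sw^k)$. So
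  $sw^k+b$ is a $k$-cocycle of $T$, and by Theorem~\ref{thm:sphere} it
  equals $\delta a$ for some cochain $a$ of $T$. Then
  \[
    \delta(a+\bar a)=(s+\bar s)w^k+b+\bar b=w^k.
  \]
  As $a+\bar a$ is a cochain of $K$, this contradicts the induction
  hypothesis.
\end{proof}

\section{The lower bound on the chromatic number}
\label{sec:lower}

We can now prove the theorem stated in Section~\ref{sec:introduction}.

\begin{theorem-main}
  Let $n\geq 1$. Every non-bipartite quadrangulation of $P^n$ has
  chromatic number at least $n+2$.
\end{theorem-main}

\begin{proof}
  Let $G$ be a non-bipartite quadrangulation of a triangulation $K$ of
  $P^n$, and suppose that $c:V(G)\to\{0,\dots,n\}$ is a proper
  colouring. Order the vertices by increasing colour, breaking ties
  arbitrarily. For an edge $e$ of $K$ with ends $u$ and $v$, put
  \[
    w(e)=g(e)+c(u)+c(v) \pmod 2.
  \]
  Since $w$ differs from $g$ by a coboundary, Lemma~\ref{lem:cocycle}
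  shows that it is a cocycle and not a coboundary. Take a simplex
  $v_0\dots v_n$ as in Lemma~\ref{lem:path}.

  An edge whose ends have the same colour is not in $G$, so $w$
  vanishes on it. Hence $c(v_0)<\dots<c(v_n)$, which forces $c(v_i)=i$
  for all $i$. The equation $w(v_{i-1}v_i)=1$ now reads
  $g(v_{i-1}v_i)=0$. Therefore $v_0,\dots,v_n$ all lie on the same side
  of a maximal simplex containing $v_0\dots v_n$. A vertex on the other
  side has neighbours of all $n+1$ colours, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Youngs' theorem has an extension to non-orientable surfaces, due to
Archdeacon et al.~\cite{AHNNO01} and to Mohar and
Seymour~\cite{MohSey02}, and it is asked in~\cite{KS15} whether
something similar holds in higher dimensions. The proof above provides
one such statement, because it uses the projective space only to know
that $w^n\neq 0$.

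\begin{proposition}
\label{prop:general}
  Let $G$ be a quadrangulation of any generalised simplicial complex
  $K$, and let $n\geq 1$. If $[g]^n\neq 0$ in the cohomology ring
  $H^*(K,\ZZ_2)$, then $\chi(G)\geq n+2$.
\end{proposition}

\begin{proof}
  Given a proper $(n+1)$-colouring, order the vertices and define $w$
  as in Section~\ref{sec:lower}. The product in cohomology does not
  depend on the order, so $[w^n]=[g]^n\neq 0$. Thus $w^n$ is non-zero
  on some simplex, and the last paragraph of Section~\ref{sec:lower}
  applies unchanged.
\end{proof}

This is a form of the known bound on the chromatic number by powers of
a Stiefel--Whitney class (see Babson and Kozlov~\cite{BK07}), with the
computation done in $K$ instead of a complex of graph homomorphisms.

To compare it with the results on surfaces, let $K$ triangulate a
connected closed non-orientable surface, and let $C$ be a cycle of $G$
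such that cutting along $C$ makes the surface orientable. Then $C$ is
Poincar\'e dual to the first Stiefel--Whitney class of the surface. By
Wu's formula, the value of $[g]^2$ on the fundamental class is
therefore the length of $C$ modulo $2$. If $C$ is odd,
Proposition~\ref{prop:general} gives $\chi(G)\geq 4$, which is the
lower bound of~\cite{AHNNO01,MohSey02}.

\end{document}
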